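\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathfrak P}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sD}{\mathsf D}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Fast rotation limit with large Ekman layers]
{On the fast rotation limit of the $3D$ Navier--Stokes equations with large Ekman layers and ill-prepared data}
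\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Navier--Stokes equations with Coriolis force between two no-slip plates, when the Rossby number and the isotropic viscosity are both equal to $\eps$. In this regime the limit $\eps\to0$ has been justified for small data, or under a spectral stability hypothesis on the Ekman layer. We justify it without either assumption, for data that are analytic in the horizontal variables and only $H^1$ in the vertical variable. The data may be large and ill-prepared, and the horizontal periods are arbitrary. Firstly, we show that the Leray--Hopf solution is unique, smooth and uniformly analytic in the horizontal variables on a time interval independent of $\eps$. Secondly, after filtering out the inertial waves, it converges strongly to the solution of the resonant Euler system with Ekman damping. Finally, we identify the limits of its vertical average and of its viscous dissipation.
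\end{abstract}

\maketitle

\section{Introduction}

We consider a viscous incompressible fluid rotating rapidly between two rigid plates:
\begin{subequations}\label{NSC}
\begin{gather}
\partial_t u+u\cdot\nabla u+\frac1\eps Ju-\eps\Delta u+\nabla p=0,\qquad \nabla\cdot u=0,\\
u|_{z=0,\pi}=0,\qquad u|_{t=0}=u_0^\eps,
\end{gather}
\end{subequations}
in the channel $\mathcal D=\{(x,z):x\in\mathbb T^2,\ 0<z<\pi\}$. Here $\mathbb T^2=\mathbb R^2/\Gamma$ for an arbitrary lattice $\Gamma$, the velocity is $u=(u_h,u_3)$, the pressure is $p$, and $Ju=e_3\times u$. The equations with viscosity $\nu$ and rotation rate $\Omega$ take this form, with $\eps=\sqrt{\nu/\Omega}$, once time and velocity are rescaled by $\sqrt{\nu\Omega}$. As $\eps\to0$, Ekman layers of thickness $\eps$ form on the plates and damp the interior flow at a rate of order one \cite{Gr68}. The Reynolds number of these layers is comparable to the size of the velocity, so it is large when the data are large.

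For well-prepared data, that is, data independent of $z$ at leading order, convergence to a damped two-dimensional flow was first proved in \cite{GM97}. Ill-prepared data excite inertial waves, each with its own oscillating layer, and were treated in \cite{M00,CDGG02}. See also the monograph \cite{CDGG06}, and \cite{DS09} for the thicker layers that appear at the inertial frequency. These energy methods allow large data when the horizontal viscosity dominates the vertical one; see \cite{M98}, and \cite{GS26} for a recent stochastic model with anisotropic viscosity. For the isotropic system \eqref{NSC} they require the Reynolds number of the layer to be small \cite{GM97,DDG99,M00}.

The strongest results for \eqref{NSC} that we know are those of Rousset \cite{R04} for well-prepared data and of Masmoudi and Rousset \cite{MR08} for ill-prepared data. They replace smallness by the hypothesis that the Ekman layer is spectrally stable. Computations show that this hypothesis fails beyond a critical Reynolds number \cite{L66}, and linear instability implies nonlinear instability in Sobolev spaces \cite{DG03}. This leaves the question of whether the Ekman asymptotics hold for a general class of data of arbitrary size. Without rotation, the corresponding question for the Prandtl layer was answered for analytic data by Sammartino and Caflisch \cite{SC98}, and convergence was later proved for data analytic near the boundary \cite{KVW20,BNNT21}. Those results assume analyticity in the normal variable as well, and do not cover a large Coriolis term.

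We answer this question with the method that Lin, Liu and Titi \cite{LLT22} developed for the primitive equations with stress-free boundaries, following \cite{GILT22}. They compare the solution with a resonant limit in a norm that is analytic in $x$ and only $L^2$ in $z$. The radius of analyticity decreases at a rate controlled by the vertical dissipation, and oscillating terms are integrated by parts in time. Our results can be summarized as follows.

\begin{enumerate}[label=R\arabic*]
\item Uniform lifespan (Theorem \ref{thm:main}(i)). Let $u_0$ be divergence free, tangent to the plates, analytic in $x$ and $H^1$ in $z$, and of any size. Then there is $T>0$ such that, for all small $\eps$, the Leray--Hopf solution with datum $u_0$ is unique and smooth on $(0,T]$. It is bounded uniformly in $\eps$, both in a horizontally analytic norm and in $L^4(0,T;L^\infty)$.
\item Convergence (Theorem \ref{thm:main}(ii)). On $[0,T]$ the solution is within $O(\eps^{1/4})$ in $L^2$ of an inviscid damped flow, and this rate is sharp. After filtering out the inertial waves, it converges strongly to the solution of the limit resonant system \eqref{limit}.
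\item Barotropic mode and dissipation (Corollary \ref{cor:main}). For data of zero mean, the vertical average converges to the solution of the damped $2D$ Euler equations, however large the waves are. The viscous dissipation converges to the work of the Ekman damping.
\end{enumerate}

The differences from the earlier work on \eqref{NSC} are the following.
\begin{itemize}
\item There is no smallness or spectral assumption. To our knowledge this is new even for well-prepared data.
\item There is no arithmetic condition on $\Gamma$ and no condition on the horizontal mean of $u_0$. The datum need not contain a boundary layer or satisfy the no-slip condition.
\item In exchange we assume horizontal analyticity, and $T$ depends on the analytic norm of the datum. Thus our theorem does not contain the Sobolev results of \cite{R04,MR08}, and we make no claim for later times.
\end{itemize}

Compared with \cite{LLT22}, the main difficulty is that the viscosity vanishes. The dissipation controls the vertical transport $u_3\partial_z$ only when $u_3=O(\eps^{1/2})$. Here the inertial waves have vertical velocity of order one, and even the remainder in our expansion has size $\eps^{1/4}$. The difficulty is real, since the Euler equations do not propagate analyticity in only some of the variables \cite{CKV15}. We overcome it with the rotation. A wave of large vertical wave number has frequency close to $\pm1/\eps$, whereas vertical velocity is carried only by waves of nonzero frequency. Consequently, each interaction in $u_3\partial_zu$ either costs a horizontal derivative instead of a vertical one, or is nonresonant with an explicit lower bound on its phase. We remove the interactions of the second kind by a cubic correction of the energy, in the spirit of \cite{Sh85,HITW15}. We also use the filtering method of \cite{Sc94}, and a solution-dependent radius, a device that goes back at least to \cite{Ch04}.

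Section \ref{sec:prelim} fixes the notation and splits the vertical transport. Section \ref{sec:limit} solves the limit resonant system, and section \ref{sec:layers} constructs the Ekman layers. The main theorem is stated and proved in section \ref{sec:main}. The multilinear estimates are collected in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functional settings}
We normalize the measure of $\mathcal D$ to one. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathcal D)$, and $\|\cdot\|_\infty$ for the norm of $L^\infty(\mathcal D)$. Let
\[
H=\{f\in L^2(\mathcal D)^3:\ \nabla\cdot f=0,\ f_3|_{z=0,\pi}=0\},
\]
and let $\PP$ be the orthogonal projection onto $H$. For $\xi$ in the dual lattice $\Gamma^*$, let $f_\xi$ be the component of $f$ of the form $e^{i\xi\cdot x}g(z)$, and let $H_\xi$ be the corresponding subspace of the complexification of $H$. Put $\jb\xi=1+|\xi|$ and $(Af)_\xi=\jb\xi f_\xi$. The analytic-Sobolev norms are
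\[
\|f\|_{0,\tau}=\|e^{\tau A}f\|,\qquad \|f\|_{1,\tau}=\|e^{\tau A}f\|+\|e^{\tau A}\partial_zf\|.
\]
For a function $f=f_\xi$ with a single horizontal frequency we set
\[
\|f\|_{H^1}=\jb\xi\|f\|+\|\partial_zf\|,\qquad [f]=\|f\|^{1/2}\big(\|f\|+\|\partial_zf\|\big)^{1/2},
\]
so that $\|f\|\le[f]\le\|f\|_{H^1}$. The distance to the plates is $d(z)=\min(z,\pi-z)$.

Throughout the paper we fix $\tau_0\in(0,1]$, $M_0>0$ and a real field $u_0$ with
\begin{equation}\label{data}
u_0\in H,\qquad \|u_0\|_{1,\tau_0}\le M_0 .
\end{equation}
Constants denoted by $C$ or $c$ depend at most on $\Gamma$, $\tau_0$ and $M_0$.

We use two classical facts; see, for example, \cite[Chapters III and V]{So01}. The first is the Stokes estimate
\begin{equation}\label{stokes}
\|f\|_{H^2(\mathcal D)}\le C\|\PP\Delta f\|\qquad\text{for } f\in H\cap H_0^1\cap H^2 .
\end{equation}
The second is the Ladyzhenskaya--Prodi--Serrin theorem. If a weak solution of \eqref{NSC} in $L^\infty(0,T;H)\cap L^2(0,T;H^1_0)$ belongs to $L^8(0,T;L^4)$, then it satisfies the energy equality, is smooth for $t>0$, and coincides on $[0,T]$ with every Leray--Hopf solution having the same datum. The bounded skew-symmetric Coriolis term does not affect this theorem.

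\subsection{Projections and inertial waves}
Extend $f\in H$ to a $2\pi$-periodic field of $z$, with $f_h$ even and $f_3$ odd. Let $\hat f(K)$, $K=(\xi,k)\in\Gamma^*\times\mathbb Z$, be its Fourier coefficients. Then $K\cdot\hat f(K)=0$ and $\hat f_3(\xi,0)=0$. If $f\in H\cap H^1$, the extension is also in $H^1$. Hence, for $f\in H_\xi\cap H^1$,
\begin{equation}\label{agmon}
\|f\|_\infty\le\sum_k|\hat f(\xi,k)|\le C[f],\qquad \sum_k|k||\hat f(\xi,k)|^2\le[f]^2 .
\end{equation}
On fields with this parity, $\PP$ projects each coefficient with $K\neq0$ orthogonally onto $K^\perp$.

The operator $L=\PP J$ is skew-adjoint on $H$, and
\[
\widehat{Lf}(K)=\omega_K\,\frac K{|K|}\times\hat f(K),\qquad \omega_K=\frac k{|K|}.
\]
For $K=0$ we read $K/|K|$ as $e_3$ and put $\omega_0=1$. Let $\hat f=\hat f^++\hat f^-$ be the orthogonal decomposition into eigenvectors of $\frac K{|K|}\times$ with eigenvalues $\pm i$. Then $L$ multiplies $\hat f^\pm(K)$ by $\pm i\omega_K$, and the curl multiplies it by $\mp|K|$.

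For $\xi\ne0$ let $e=(\xi/|\xi|,0)$ and $e^\perp=Je$. The fields
\begin{equation}\label{Phi}
\Phi_K=e^{i\xi\cdot x}\Big[(e^\perp+i\omega_Ke)\cos kz+\frac{|\xi|}{|K|}\,e_3\sin kz\Big],\qquad k\in\mathbb Z,
\end{equation}
form an orthonormal basis of $H_\xi$. They satisfy
\begin{equation}\label{Phi-eq}
(J-i\omega_K)\Phi_K=\nabla\Big(\frac{i|\xi|}{|K|^2}e^{i\xi\cdot x}\cos kz\Big),
\end{equation}
so that $L\Phi_K=i\omega_K\Phi_K$. If $f=\sum_kc_k\Phi_K$, then $\|\partial_zf\|^2=\sum_k k^2|c_k|^2$. The space $H_\xi$ with $\xi=0$ consists of the horizontal fields that depend only on $z$, and there $L=J$.

For a time-dependent field in $H$ we write
\[
\mathring f=\partial_tf+\eps^{-1}Lf .
\]

\subsection{Slow and fast parts of the vertical transport}
In all multilinear expressions, $K_j=(\xi_j,k_j)$ for $j=1,2$, and
\[
K=(\xi,k)=K_1+K_2,\qquad \Xi=|\xi_1|+|\xi_2| .
\]
For $f,g\in H$ the Fourier coefficients of $f_3\partial_zg$ are
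\begin{equation}\label{conv}
\sum_{K_1+K_2=K,\ k_1\ne0}ik_2\,\hat f_3(K_1)\,\hat g(K_2).
\end{equation}

\begin{definition}
A pair $(K_1,K_2)$ with $k_1\neq0$ is \emph{fast} if
\[
|k_2|>2|k_1|\qquad\text{and}\qquad |k_2|>4\,\Xi\,|\omega_{K_1}|^{-1/2},
\]
and \emph{slow} otherwise. We write $f_3\partial_zg=S(f,g)+F(f,g)$, where $S$ collects the slow pairs in \eqref{conv} and $F$ the fast ones, and we set
\[
Q(f,g)=\PP\big(f_h\cdot\nabla_hg+S(f,g)\big).
\]
\end{definition}

The splitting preserves parity and real-valuedness. By Lemma \ref{lem:slow}, $Q$ loses one horizontal derivative and no vertical derivative. The next lemma shows that $F$ contains no resonance, whatever the lattice is.

\begin{lemma}\label{lem:phase}
If $(K_1,K_2)$ is fast, then $|k_2|\le2|k|$, and for all signs $\sigma_1,\sigma_2,\sigma$ the phase
\[
\phi=\sigma_1\omega_{K_1}+\sigma_2\omega_{K_2}-\sigma\omega_K
\]
satisfies $|\phi|\ge\frac34|\omega_{K_1}|$.
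\end{lemma}

\begin{proof}
The first claim follows from $|k_1|<|k_2|/2$. Since $1-|\omega_K|\le|\xi|^2/(2k^2)$, and likewise for $K_2$, both $1-|\omega_K|$ and $1-|\omega_{K_2}|$ lie between $0$ and $2\Xi^2/k_2^2\le|\omega_{K_1}|/8$. Thus $|\sigma_2\omega_{K_2}-\sigma\omega_K|$ is either at most $|\omega_{K_1}|/8$ or at least $7/4$. Since $|\omega_{K_1}|\le1$, the claim follows in both cases.
\end{proof}

\section{The limit resonant system}\label{sec:limit}

Define the Ekman damping operator $\cE$ on $H$ by $\cE=0$ at horizontal frequency $\xi=0$, and for $\xi\neq0$ by
\begin{equation}\label{lambda}
\cE\Phi_K=\lambda_K\Phi_K,\qquad
\lambda_K=\frac{\sqrt{1-\omega_K^2}}\pi\Big(e^{i\pi/4}(1+\omega_K)^{3/2}+e^{-i\pi/4}(1-\omega_K)^{3/2}\Big).
\end{equation}
These are the classical damping rates of inertial modes \cite{Gr68,M00}, and we derive them in section \ref{sec:layers}. The operator $\cE$ is bounded and commutes with $L$, and $\operatorname{Re}\lambda_K>0$. It preserves real fields, because complex conjugation maps $\Phi_K$ to $-\Phi_{-K}$ and $\lambda_K$ to $\lambda_{-K}$. For $k=0$ we have $\lambda_K=\sqrt2/\pi$.

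The resonant part of the Euler nonlinearity is
\[
Q_{\rm res}(f,g)=\lim_{s_*\to\infty}\frac1{s_*}\int_0^{s_*}e^{sL}\PP\big(e^{-sL}f\cdot\nabla e^{-sL}g\big)\,ds,
\]
where the limit is taken for each Fourier coefficient. It retains exactly the interactions with $\phi=0$. The limit resonant system is
\begin{equation}\label{limit}
\partial_tV+Q_{\rm res}(V,V)+\cE V=0,\qquad V(0)=u_0 .
\end{equation}

Because of small divisors, we do not compare $u$ with $V$ directly. Let $\Pi$ be the projection onto the vertical wave numbers $|k|\le\eps^{-1/4}$, and consider the intermediate system
\begin{equation}\label{inter}
\partial_tU+\frac1\eps LU+\Pi Q(U,U)+\cE U=0,\qquad U(0)=\Pi u_0 .
\end{equation}

\begin{proposition}\label{prop:limit}
There is $T_1\in(0,1]$, depending only on $\Gamma,\tau_0,M_0$, such that \eqref{limit} and \eqref{inter}, for every $\eps\in(0,1]$, have unique solutions $V$ and $U=U^\eps$ on $[0,T_1]$ with
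\begin{equation}\label{U-bound}
\sum_\xi e^{\tau_0\jb\xi/2}\sup_{[0,T_1]}\big(\|V_\xi\|_{H^1}+\|U^\eps_\xi\|_{H^1}\big)\le C .
\end{equation}
Moreover, $\sup_{[0,T_1]}\|U^\eps-e^{-tL/\eps}V\|_{1,\tau_0/2}\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Let $Q_s(f,g)=e^{sL}Q(e^{-sL}f,e^{-sL}g)$. By Lemma \ref{lem:phase}, the fast pairs do not contribute to $Q_{\rm res}$, so $Q_{\rm res}$ is the mean value of $Q_s$. The operators $e^{sL}$, $\Pi$ and $e^{-t\cE}$, $t\ge0$, do not increase $\|\cdot\|_{H^1}$. Hence, by \eqref{slow-H1}, each operator $q\in\{\Pi Q_s,Q_{\rm res}\}$ satisfies
\[
\|q(f_{\xi_1},g_{\xi_2})\|_{H^1}\le C\jb{\xi_1}\jb{\xi_2}\|f_{\xi_1}\|_{H^1}\|g_{\xi_2}\|_{H^1}.
\]

For $\gamma\ge1$ let $T_1=\tau_0/(4\gamma)$. Let $\mathcal X$ be the space of real fields in $H$ with $f_\xi\in C([0,T_1];H^1)$ and
\[
\|f\|_{\mathcal X}=\sum_\xi\jb\xi\sup_{[0,T_1]}e^{(3\tau_0/4-\gamma t)\jb\xi}\|f_\xi(t)\|_{H^1}<\infty .
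\]
Set
\[
\mathcal B_\eps(f,g)=\int_0^te^{-(t-s)\cE}\,\Pi Q_{s/\eps}(f,g)\,ds,\qquad
\mathcal B_0(f,g)=\int_0^te^{-(t-s)\cE}Q_{\rm res}(f,g)\,ds .
\]
Since $\jb\xi\le\jb{\xi_1}+\jb{\xi_2}$ and $\jb\xi\int_0^te^{-\gamma(t-s)\jb\xi}ds\le1/\gamma$, both bilinear maps have norm at most $C/\gamma$ on $\mathcal X$. With $V^\eps=e^{tL/\eps}U^\eps$, the two systems read
\[
V^\eps=e^{-t\cE}\Pi u_0-\mathcal B_\eps(V^\eps,V^\eps),\qquad V=e^{-t\cE}u_0-\mathcal B_0(V,V).
\]
The free terms are bounded in $\mathcal X$ by \eqref{data}. For $\gamma$ large, both maps are therefore contractions with constant $1/2$ on one and the same ball. This gives existence and \eqref{U-bound}. Uniqueness follows from the same estimate with a smaller radius on short time intervals.

Subtracting the two equations gives
\[
\|V^\eps-V\|_{\mathcal X}\le2\|e^{-t\cE}(I-\Pi)u_0\|_{\mathcal X}+2\|(\mathcal B_\eps-\mathcal B_0)(V,V)\|_{\mathcal X}.
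\]
The first term tends to zero by dominated convergence. Suppose that $f$ has finitely many Fourier modes and is $C^1$ in time. For small $\eps$, the integrand of $(\mathcal B_\eps-\mathcal B_0)(f,f)$ is then a finite sum of terms with a factor $e^{-i\phi s/\eps}$, $\phi\neq0$, and an integration by parts shows that the integral is $O(\eps)$. Such fields $f$ are dense in $\mathcal X$ and the maps $\mathcal B_\eps$ are uniformly bounded. Hence the second term tends to zero as well.
\end{proof}

Let $\overline f$ denote the vertical average of $f$. The following decoupling is well known for rotating fluids \cite{BMN97,EM96}.

\begin{lemma}\label{lem:baro}
If $u_0$ has zero mean over $\mathcal D$, then so does $V(t)$, and $\overline V$ solves
\begin{equation}\label{euler}
\partial_t\overline V+\overline V\cdot\nabla_h\overline V+\frac{\sqrt2}\pi\overline V+\nabla_h\overline p=0,\qquad\nabla_h\cdot\overline V=0,\qquad\overline V(0)=\overline{u_0}.
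\end{equation}
\end{lemma}

\begin{proof}
The coefficients at $K=0$ of $Q_{\rm res}(V,V)$ and $\cE V$ vanish, so the mean stays zero. Consider an output with $k=0$ and $\xi\ne0$, so that $k_1=-k_2$. The interactions with $k_1=0$ are all resonant and give the Euler nonlinearity. If $k_1\neq0$, then $\phi=0$ means $\sigma_1|K_1|=\sigma_2|K_2|$, so the two waves have the same curl eigenvalue. Since $\PP(f\cdot\nabla f)=\PP(\operatorname{curl}f\times f)$, such an interaction cancels the one in which the two waves are exchanged.
\end{proof}

\section{Ekman layers and the approximate solution}\label{sec:layers}

From now on $\eps$ is small. In this section $a\lesssim b$ means $a\le C\jb\xi^pb$ for some absolute exponent $p$, and $\jb k=1+|k|$.

\begin{proposition}\label{prop:layer}
There is a linear map $\cW$, preserving real fields, that sends each $\Pi H_\xi$ to smooth fields in $H_\xi\cap H_0^1$ and has the following properties. For $f\in\Pi H_\xi$ let
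\[
b=\cW f-f,\qquad \mathcal Rf=\PP(\eps^{-1}J-\eps\Delta)\cW f-\cW(\eps^{-1}L+\cE)f .
\]
Then
\begin{equation}\label{layer-est}
\eps^{-1/4}\big(\|b\|+\|d\,\partial_zb\|+\|\mathcal Rf\|\big)+\|b\|_\infty+\|d\,\partial_zb\|_\infty+\eps^{-1/2}\|b_3\|_\infty\lesssim\|f\|_{H^1}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the case $\xi=0$.} Let $\chi$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and put
\[
b=-f(0)\chi\Big(\frac z{\sqrt\eps}\Big)-f(\pi)\chi\Big(\frac{\pi-z}{\sqrt\eps}\Big).
\]
Then $b_3=0$ and $\cW$ commutes with $J=L$, so $\mathcal Rf=-\eps\partial_z^2(f+b)$. Since $\|\partial_z^2f\|\le\eps^{-1/4}\|\partial_zf\|$ and $\|f\|_\infty\le C\|f\|_{H^1}$, \eqref{layer-est} follows.

\emph{Step 2: construction for $\xi\ne0$.} Fix $K$ with $|k|\le\eps^{-1/4}$. Write $\Phi=\Phi_K$, $\omega=\omega_K$ and $\rho=|K|/|\xi|$, so that $1\le\rho\le C\jb k$.

Formulas \eqref{Phi} and \eqref{Phi-eq} make sense for a real vertical wave number $\zeta$, with $kz$ replaced by $kz+(\zeta-k)(z-\pi/2)$. Let $\Phi'$ be the derivative of the resulting divergence-free field with respect to $\zeta$ at $\zeta=k$. With $\omega'=(1-\omega^2)/|K|=\rho^{-2}|K|^{-1}$,
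\begin{equation}\label{Phiprime}
(J-i\omega)\Phi'=i\omega'\Phi+\text{a gradient},\qquad
\Phi'|_{z=0}=e^{i\xi\cdot x}\Big(i\omega'e-\frac\pi{2\rho}e_3\Big).
\end{equation}
Moreover $|\partial_z^j\Phi'|\le C\jb k^j$ for $j\le2$, and $|\Phi'_3|\le C/\rho$.

Next let $h_\pm=e^\perp\pm ie$, so that $Jh_\pm=\pm ih_\pm$, and let $\mu_\pm=e^{\pm i\pi/4}\sqrt{1\mp\omega}$. Then $\mu_\pm^2=i(\pm1-\omega)$ and $|\mu_\pm|^{-1}\le\sqrt2\rho$. Define
\[
\psi_\pm=\frac{e^{-\mu_\pm z/\eps}+(-1)^ke^{-\mu_\pm(\pi-z)/\eps}}{1+(-1)^ke^{-\mu_\pm\pi/\eps}},\qquad
\tilde\psi_\pm=-\frac\eps{\mu_\pm}\partial_z\psi_\pm,\qquad
B_\pm=e^{i\xi\cdot x}\Big(\psi_\pm h_\pm\mp\frac{\eps|\xi|}{\mu_\pm}\tilde\psi_\pm e_3\Big).
\]
The fields $B_\pm$ are divergence free, and $\psi_\pm(0)=1$. Since $\eps\rho\le C\eps^{3/4}$, the numbers $t_\pm=\tilde\psi_\pm(0)$ equal $1+O(\eps)$, and
\begin{equation}\label{psi}
|\psi_\pm|+|\tilde\psi_\pm|+d\,|\partial_z\psi_\pm|+d\,|\partial_z\tilde\psi_\pm|\le Ce^{-cd/(\eps\rho)} .
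\end{equation}

For $\alpha\in\mathbb C$ set
\[
\Psi=\Phi+\alpha\Phi'-a_+B_+-a_-B_-,\qquad a_\pm=\tfrac12\big(1\pm\omega\pm\alpha\omega'\big).
\]
The horizontal part of $\Psi$ vanishes at $z=0$. The vertical part vanishes there if and only if
\begin{equation}\label{alpha}
\alpha=\frac{\eps|K|}\pi\sum_\pm\pm\frac{t_\pm}{\mu_\pm}\big(1\pm\omega\pm\alpha\omega'\big).
\end{equation}
The coefficient of $\alpha$ on the right is $O(\eps)$. Hence \eqref{alpha} has a unique solution, and
\begin{equation}\label{alpha-est}
|\alpha|\le C\eps|K|\rho,\qquad |a_\pm|\le C,\qquad
\frac{i\alpha\omega'}\eps=\frac{i(1-\omega^2)}\pi\sum_\pm\pm\frac{1\pm\omega}{\mu_\pm}+O(\eps)=\lambda_K+O(\eps).
\end{equation}
Under $z\mapsto\pi-z$, the horizontal part of every term of $\Psi$ is multiplied by $(-1)^k$ and the vertical part by $-(-1)^k$. So $\Psi$ also vanishes at $z=\pi$. We define $\cW\Phi_K=\Psi$ for one member of each pair $\pm K$, and use complex conjugation for the other.

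\emph{Step 3: estimates.} Let $b=\Psi-\Phi$. By \eqref{psi}, \eqref{alpha-est} and $|k|\le\eps^{-1/4}$,
\begin{gather*}
\|b\|+\|d\,\partial_zb\|\lesssim\eps\jb k^3+(\eps\jb k)^{1/2}\lesssim\eps^{1/2}\jb k^{3/2},\\
\|b\|_\infty+\|d\,\partial_zb\|_\infty\lesssim1,\qquad \|b_3\|_\infty\lesssim\eps\jb k\lesssim\eps^{1/2}.
\end{gather*}
A direct computation gives
\[
\big(\eps^{-1}(J-i\omega)-\eps\Delta\big)B_\pm=\eps|\xi|^2B_\pm\mp i\eps^{-1}(B_\pm)_3\,e_3 .
\]
Together with \eqref{Phi-eq} and \eqref{Phiprime}, this yields
\[
\mathcal R\Phi=\PP\Big[\Big(\frac{i\alpha\omega'}\eps-\lambda_K\Big)\Phi-\lambda_Kb-\eps\Delta(\Phi+\alpha\Phi')
-\sum_\pm a_\pm\Big(\eps|\xi|^2B_\pm\mp\frac i\eps(B_\pm)_3e_3\Big)\Big].
\]
Here $\eps\|\Delta(\Phi+\alpha\Phi')\|\lesssim\eps\jb k^2$ and $\eps^{-1}\|(B_\pm)_3\|\le C|K|(\eps\rho)^{1/2}$. Therefore $\|\mathcal R\Phi\|\lesssim\eps^{1/2}\jb k^{3/2}$.

Finally, for $f=\sum_{|k|\le\eps^{-1/4}}c_k\Phi_K$ the Cauchy--Schwarz inequality gives
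\[
\sum_k|c_k|\le C\|f\|_{H^1},\qquad \sum_k\eps^{1/2}\jb k^{3/2}|c_k|\le C\eps^{1/4}\|f\|_{H^1},
\]
and \eqref{layer-est} follows by linearity.
\end{proof}

Our approximate solution is
\[
u^a=\cW U=U+b,\qquad U=U^\eps .
\]
It is divergence free and vanishes on the plates. For nonnegative numbers $a_\xi(t)$, we write $a_\xi=\cO(m)$ if
\[
\sum_\xi\jb\xi^pe^{\tau_0\jb\xi/4}a_\xi(t)\le C_p\,m\qquad\text{for every } p\ge0 \text{ and } t\in[0,T_1].
\]
Multiplication by powers of $\jb\xi$ preserves this property. The convolution of an $\cO(m)$ sequence with an $\cO(m')$ sequence is $\cO(mm')$.

\begin{corollary}\label{cor:app}
The approximate solution satisfies
\begin{equation}\label{app-eq}
\mathring u^a-\eps\PP\Delta u^a+\PP(u^a\cdot\nabla u^a)=\PP F(U,U)+r,
\end{equation}
where
\begin{equation}\label{app-est}
\begin{gathered}
\|U_\xi\|_{H^1}+\|\mathring U_\xi\|_{H^1}+\|F(U,U)_\xi\|+\|u^a_\xi\|_\infty+\|d\,\partial_zb_\xi\|_\infty=\cO(1),\\
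\|b_\xi\|+\|r_\xi\|=\cO(\eps^{1/4}),\qquad \|(b_3)_\xi\|_\infty=\cO(\eps^{1/2}).
\end{gathered}
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{U-bound} and \eqref{slow-H1}, $q=Q(U,U)$ satisfies $\|q_\xi\|_{H^1}=\cO(1)$. All the bounds except the one for $r$ now follow from \eqref{inter}, \eqref{layer-est} and \eqref{T-est}. Applying $\cW$ to \eqref{inter}, we obtain \eqref{app-eq} with
\[
r=\mathcal RU+(I-\Pi)q-(\cW-I)\Pi q+\PP\big(b\cdot\nabla U+u^a\cdot\nabla b\big).
\]
The first three terms are $\cO(\eps^{1/4})$ by \eqref{layer-est} and the inequality $\|(I-\Pi)q_\xi\|\le\eps^{1/4}\|\partial_zq_\xi\|$. In the last term we estimate $b_h\cdot\nabla_hU$ and $u_h^a\cdot\nabla_hb$ with $b$ in $L^2$, and $b_3\partial_zU$ with $b_3$ in $L^\infty$. For $u^a_3\partial_zb$ we use $|(u^a_3)_\xi|\le d\,|\xi|\|u_\xi^a\|_\infty$, which follows from incompressibility, and the bound on $\|d\,\partial_zb_\xi\|$.
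\end{proof}

\section{The fast rotation limit}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any lattice, $\tau_0\in(0,1]$ and $M_0>0$. There are positive constants $T\le T_1$, $\tau_1$, $\eps_0$ and $C$, depending only on $\Gamma,\tau_0,M_0$, with the following property. Let $u_0$ satisfy \eqref{data}, and for $0<\eps\le\eps_0$ let $u_0^\eps\in H$ satisfy
\begin{equation}\label{data-eps}
\|u_0^\eps-u_0\|_{0,\tau_0}\le M_0\,\eps^{1/4}.
\end{equation}
\begin{enumerate}[label=\rm(\roman*)]
\item System \eqref{NSC} has exactly one Leray--Hopf solution $u^\eps$ on $[0,T]$. It is smooth for $t>0$, and
\[
\sup_{[0,T]}\|u^\eps\|_{0,\tau_1}+\|u^\eps\|_{L^4(0,T;L^\infty(\mathcal D))}\le C .
\]
\item If $U^\eps$ and $V$ are the solutions of \eqref{inter} and \eqref{limit}, then
\begin{equation}\label{rate}
\sup_{[0,T]}\|u^\eps-U^\eps\|_{0,\tau_1}\le C\eps^{1/4},\qquad
\lim_{\eps\to0}\ \sup_{[0,T]}\|u^\eps-e^{-tL/\eps}V\|_{0,\tau_1}=0 .
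\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item If $u_0$ has zero mean, then $\overline{u^\eps}$ converges in $C([0,T];L^2(\mathbb T^2))$ to the solution $\overline V$ of \eqref{euler}. If in addition $u_0$ is independent of $z$, then $\sup_{[0,T]}\|u^\eps-\overline V\|\le C\eps^{1/4}$.
\item For every $t\in[0,T]$,
\[
\lim_{\eps\to0}\eps\int_0^t\|\nabla u^\eps\|^2ds=\int_0^t\langle\cE V,V\rangle\,ds .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
One may take $u_0^\eps=u_0$. Condition \eqref{data-eps} also allows perturbations that are only $L^2$ in $z$.
\end{remark}

\begin{remark}
The exponent $1/4$ in \eqref{rate} cannot be improved. For $u_0^\eps=u_0=e_1$ we have $U^\eps=e^{-tJ/\eps}e_1$ and $u^\eps=h(t,z)U^\eps$, where $h$ solves $\partial_th=\eps\partial_z^2h$ with zero boundary values and $h(0,\cdot)=1$. Hence $\|u^\eps-U^\eps\|$ is comparable to $(\eps t)^{1/4}$.
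\end{remark}

\subsection{The perturbation system}
We look for a solution of the form $u=u^a+\eps^{1/4}v$. By \eqref{app-eq}, the field $v$ must take values in $H\cap H^1_0$ and solve
\begin{equation}\label{pert}
\mathring v-\eps\PP\Delta v=-\PP\cN,\qquad \cN=\cN_1+\cN_2+\cN_3+\cN_4,
\end{equation}
where
\begin{gather*}
\cN_1=u^a_h\cdot\nabla_hv+b_3\partial_zv+v\cdot\nabla u^a+\eps^{-1/4}r,\\
\cN_2=\eps^{-1/4}F(U,U),\qquad \cN_3=U_3\partial_zv,\qquad \cN_4=\eps^{1/4}v\cdot\nabla v .
\end{gather*}
The initial value is $v_0=\eps^{-1/4}\big(u_0^\eps-u_0+(I-\Pi)u_0-b(0)\big)$. By \eqref{data}, \eqref{data-eps} and \eqref{app-est},
\begin{equation}\label{v0}
\|A^3e^{\tau_0A/4}v_0\|\le C .
\end{equation}

Let $P_\Lambda$ be the projection onto $|\xi|\le\Lambda$. We first replace $\cN$ by $P_\Lambda\cN$ in \eqref{pert}, and $v_0$ by $e^{\Lambda^{-1}\PP\Delta}P_\Lambda v_0\in H\cap H^1_0$, which still satisfies \eqref{v0}. For $v=P_\Lambda v\in H\cap H_0^1$ we have $\|v\cdot\nabla v\|\le C_\Lambda\|v\|\|\nabla v\|$. The usual $L^2$ and $H^1$ energy estimates therefore give a solution of the truncated problem with
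\[
v=P_\Lambda v\in C([0,T_1];H^1_0)\cap L^2(0,T_1;H^2),\qquad\partial_tv\in L^2(0,T_1;H).
\]
This regularity justifies all the computations below. The projection $P_\Lambda$ does not change inner products with $v$ and does not increase norms, so we omit it.

\subsection{Proof of Theorem \ref{thm:main}}
We use parameters $\kappa,\delta,\eta\in(0,1)$ and $R\ge1$, subject to
\[
\eps^{1/4}\le\eta\le\delta\le\tau_0/4 .
\]
Let $\tau(t)$ be a nonincreasing $C^1$ function with values in $[0,\delta]$. Let $M$ be the multiplier with symbol
\[
M_\xi=(1+\delta|\xi|)^3e^{\tau(t)\jb\xi},
\]
and let $\theta(t)=\min(1,t/\eps)$. Define
\begin{align*}
\sE&=\|Mv\|^2+\kappa\theta\eps^2\|\nabla Mv\|^2, &
\sG&=\|A^{1/2}Mv\|^2+\kappa\theta\eps^2\|A^{1/2}\nabla Mv\|^2,\\
\sD&=\eps\|\nabla Mv\|^2, &
\sD_2&=\theta\eps^3\|\PP\Delta Mv\|^2,\\
\sZ&=\theta\eps\|M\mathring v\|^2, &
\Theta&=\eta^{-4}+\eta^2\sD .
\end{align*}
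We work on a time interval on which $\sE\le R$. Constants $C$ do not depend on the four parameters. Constants $C_*$ may depend also on $\kappa,\delta,R$, but not on $\eta$. Neither kind depends on $\eps$, $\Lambda$ or $\tau$.

We have $\sE\le\sG$, and each of $1$, $\sD^{1/4}$, $\eta^{-1}\sD^{1/2}$ and $\eps^{1/2}\sD$ is at most $\Theta$. By the Poincar\'e inequality, $\|AMv\|\le C\|\nabla Mv\|$ and
\begin{equation}\label{bracket}
\sum_\xi M_\xi^2[v_\xi]^2\le C\|Mv\|\|\partial_zMv\|\le C\eps^{-1/2}\sE^{1/2}\sD^{1/2}.
\end{equation}
Sums over $\xi_1,\xi_2$ are estimated with Lemma \ref{lem:weight}. We use \eqref{young} when one factor is among the known quantities in \eqref{app-est}; powers of the frequency of that factor then cost nothing. We use \eqref{tame} when all the factors come from $v$.

Since $L$ is skew-adjoint and commutes with $M$, the basic energy identity is
\begin{equation}\label{E1}
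\frac12\frac d{dt}\|Mv\|^2+|\dot\tau|\|A^{1/2}Mv\|^2+\sD=-\sum_{j=1}^4\mathrm{Tp}_j,\qquad \mathrm{Tp}_j=\langle M\cN_j,Mv\rangle .
\end{equation}

\subsubsection{Terms that are estimated directly}
With the trilinear forms $\cT_n$ of Lemma \ref{lem:fast}, set
\begin{equation}\label{Ij}
\begin{aligned}
I_2&=\operatorname{Re}\sum_{\xi_1,\xi_2}m_2\,\cT_{1/\eps}(U_{\xi_1},U_{\xi_2},v_\xi), & m_2&=\eps^{-1/4}M_\xi^2,\\
I_3&=\operatorname{Re}\sum_{\xi_1,\xi_2}m_3\,\cT_{1/\eps}(U_{\xi_1},v_{\xi_2},v_\xi), & m_3&=M_\xi(M_\xi-M_{\xi_2}),\\
I_4&=\operatorname{Re}\sum_{\xi_1,\xi_2}m_4\,\cT_{n_*}(v_{\xi_1},v_{\xi_2},v_\xi), & m_4&=\eps^{1/4}M_\xi^2\,\mathbf 1_{\{|\xi_1|\le\eta^2\eps^{-1/2}\}},
\end{aligned}
\end{equation}
where $n_*=\eta^{-1}\eps^{-3/4}$. We show that everything in \eqref{E1} other than $I=I_2+I_3+I_4$ can be bounded without using the oscillations.

\emph{Type 1.} Since $\partial_zv_3=-\nabla_h\cdot v_h$, Hardy's inequality gives
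\[
\|(v_3)_{\xi}\|_\infty+\|d^{-1}(v_3)_{\xi}\|\le C|\xi|\|v_\xi\| .
\]
Write $v_3\partial_zu^a=v_3\partial_zU+(d^{-1}v_3)\,d\,\partial_zb$. Then \eqref{app-est} shows that
\begin{equation}\label{type1}
\|(u^a_h)_{\xi_1}\cdot\nabla_hv_{\xi_2}\|+\|v_{\xi_2}\cdot\nabla u^a_{\xi_1}\|\le a_{\xi_1}\jb{\xi_2}\|v_{\xi_2}\|,\qquad a_\xi=\cO(1).
\end{equation}
This is the only place in \eqref{E1} where the shear of the Ekman layer acts on $v$, and it costs one horizontal derivative. Using $\jb{\xi_2}\le(\jb{\xi_1}\jb{\xi_2}\jb\xi)^{1/2}$ and the bounds on $b_3$ and $r$, we obtain
\[
|\mathrm{Tp}_1|\le C\sG+C\sD^{1/2}\sE^{1/2}+C\sE^{1/2}\le\tfrac1{16}\sD+C(1+\sG).
\]

\emph{Type 2.} Since $U=\Pi U$, we have $\mathrm{Tp}_2=I_2$.

\emph{Type 3.} An integration by parts in $z$ gives
\[
\mathrm{Tp}_3=\tfrac12\big\langle(\nabla_h\cdot U_h)Mv,Mv\big\rangle+\sum_{\xi_1,\xi_2}m_3\big\langle(U_3)_{\xi_1}\partial_zv_{\xi_2},v_\xi\big\rangle,
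\]
and by \eqref{M-est},
\begin{equation}\label{m3}
|m_3|\le4\delta|\xi_1|M_{\xi_1}M_{\xi_2}M_\xi .
\end{equation}
The first term is bounded by $C\sE$. In the sum, the slow pairs contribute at most $C\sG$ by \eqref{slow-L2}. The fast pairs with $|k_2|>1/\eps$ contribute at most $C\delta\sD$ by \eqref{T-tail}. Thus
\[
|\mathrm{Tp}_3-I_3|\le C\sG+C\delta\sD .
\]

\emph{Type 4.} Let $\ell=\min(\jb{\xi_1},\jb{\xi_2})$. In \eqref{slow-L2}, use the first bound when $|\xi_1|\ge|\xi_2|$ and the second one otherwise. Together with \eqref{M-est}, this gives
\[
|\langle Q(v_{\xi_1},v_{\xi_2}),v_\xi\rangle|\le C\ell^{3/2}\Big(\jb{\xi_1}^{1/2}\|v_{\xi_1}\|\,[v_{\xi_2}]+[v_{\xi_1}]\,\jb{\xi_2}^{1/2}\|v_{\xi_2}\|\Big)\jb\xi^{1/2}\|v_\xi\| .
\]
By \eqref{bracket}, it follows that $\eps^{1/4}|\langle MQ(v,v),Mv\rangle|\le C_*\sD^{1/4}\sG$.

Two groups of fast pairs are missing from $I_4$. In the first, $|\xi_1|>\eta^2\eps^{-1/2}$, and therefore
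\[
\eps^{1/4}|\xi_1|^{1/2}\le\eta^{-1}\eps^{1/2}|\xi_1|\le\eta^{-1}\eps^{1/2}\big(\ell\jb{\xi_1}\jb\xi\big)^{1/2}.
\]
By \eqref{T-est}, with $\partial_z$ on the second factor, these pairs contribute at most $C_*\eta^{-1}\sD^{1/2}\sG$. In the second group $|k_2|>n_*$. Since $\eps^{1/4}/n_*=\eta\eps$, \eqref{T-tail} bounds its contribution by $C_*\eta\,\sD\,\sG^{1/2}$. Hence
\[
|\mathrm{Tp}_4-I_4|\le\tfrac1{16}\sD+C_*\Theta\sG .
\]

Inserting these bounds into \eqref{E1}, we arrive at
\begin{equation}\label{E1b}
\frac12\frac d{dt}\|Mv\|^2+|\dot\tau|\|A^{1/2}Mv\|^2+\sD\le-I+\big(\tfrac18+C\delta\big)\sD+C+C_*\Theta\sG .
\end{equation}

\subsubsection{The estimate of $\eps\nabla v$ and of $\mathring v$}
By \eqref{app-est} and \eqref{type1},
\[
\|M(\cN_1+\cN_2+\cN_3)\|\le C\|\nabla Mv\|+C\eps^{-1/4}.
\]
For $\cN_4$ we use \eqref{agmon}, \eqref{bracket} and the bound $\|(v_3)_\xi\|_\infty\le C|\xi|^{1/2}\|v_\xi\|$ from Lemma \ref{lem:w}. They give
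\[
\|M\cN_4\|^2\le C_*\sD^{1/2}\|AMv\|^2+C_*\eps^{1/2}\|A^{1/2}Mv\|^2\|\partial_zMv\|^2 .
\]
Moreover, $\theta\eps\|AMv\|^2\le C\theta\eps\|A^{1/2}Mv\|\|A^{1/2}\nabla Mv\|\le C_*\sG$. Therefore, using \eqref{pert} for the second inequality,
\begin{equation}\label{Z}
\theta\eps\|M\cN\|^2\le C(1+\sD)+C_*\Theta\sG,\qquad \sZ\le2\sD_2+C(1+\sD)+C_*\Theta\sG .
\end{equation}

Now test \eqref{pert} with $-\theta\eps^2\PP\Delta M^2v$. Since $0\le\dot\theta\le1/\eps$,
\begin{multline}\label{E2}
\frac12\frac d{dt}\big(\theta\eps^2\|\nabla Mv\|^2\big)+|\dot\tau|\theta\eps^2\|A^{1/2}\nabla Mv\|^2+\sD_2\\
\le\frac12\sD+\theta\eps\langle LMv,\Delta Mv\rangle+\theta\eps^2\langle M\cN,\PP\Delta Mv\rangle .
\end{multline}
The Coriolis term does not vanish here, but it reduces to a boundary term. Let $f=Mv_\xi$. The Fourier representation of $L$ shows that $\operatorname{Re}\langle\nabla Lf,\nabla f\rangle=0$. Hence
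\[
|\operatorname{Re}\langle Lf,\Delta f\rangle|\le C\max_{z=0,\pi}|Lf|\;\|\partial_zf\|_\infty .
\]
On the plates, $Jf=0$ and $(Lf)_3=0$. The Fourier coefficients of $(Lf-Jf)_h$ are bounded by $|\xi|^2|K|^{-2}|\hat f(K)|$, and they vanish if $\xi=0$. By the Cauchy--Schwarz inequality, $|Lf|\le C\jb\xi^{1/2}\|f\|$ on the plates. Also, $\partial_zf$ has zero vertical mean, so $\|\partial_zf\|_\infty\le C\|\partial_zf\|^{1/2}\|\partial_z^2f\|^{1/2}$. Summing over $\xi$ and using \eqref{stokes}, we find
\[
\theta\eps|\langle LMv,\Delta Mv\rangle|\le C\sG^{1/2}\sD^{1/4}\sD_2^{1/4}.
\]
With Young's inequality and \eqref{Z}, \eqref{E2} becomes
\begin{equation}\label{E2b}
\frac12\frac d{dt}\big(\theta\eps^2\|\nabla Mv\|^2\big)+|\dot\tau|\theta\eps^2\|A^{1/2}\nabla Mv\|^2+\frac12\sD_2\le C(1+\sD)+C_*\Theta\sG .
\end{equation}

\subsubsection{The oscillating terms}
Define $N_j$ by replacing $\cT_n$ with $\eps\cT_n^\sharp$ in the formula \eqref{Ij} for $I_j$. By \eqref{NF},
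\begin{equation}\label{IN}
I_j=-\frac d{dt}N_j+X_j+Y_j .
\end{equation}
Here $X_j$ is $N_j$ with $m_j$ replaced by $\partial_tm_j$. The term $Y_j$ is the sum of the three expressions obtained from $N_j$ by replacing one argument $f$ with $\mathring f$. We estimate all of these with \eqref{T-est}. When one argument is $\mathring v$, we choose the alternative in \eqref{T-est} in which $\partial_z$ does not fall on it.

For $j=2$ we put $\partial_z$ on the second argument, which is $U$ or $\mathring U$. We obtain
\[
\eps|I_2|+|N_2|\le C\eps^{3/4}\sE^{1/2},\qquad |X_2|\le C|\dot\tau|\sE^{1/2},\qquad
\theta|Y_2|\le C\sE^{1/2}+C\eps^{1/4}\sZ^{1/2}.
\]

For $j=3$ we use \eqref{m3} and the identity
\[
\partial_tm_3=\dot\tau\big(\jb\xi+\jb{\xi_2}\big)m_3+\dot\tau\big(\jb\xi-\jb{\xi_2}\big)M_\xi^2 .
\]
Except in the terms containing $\mathring v$, we use the last alternative in \eqref{T-est}, with $n=1/\eps$. This gives
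\[
\eps|I_3|+|N_3|\le C\delta\sE,\qquad |X_3|\le C|\dot\tau|(\delta\sG+\sE),\qquad
\theta|Y_3|\le C\delta\big(\sE+\sZ^{1/2}\sD^{1/2}\big).
\]

For $j=4$, on the support of $m_4$ we have
\[
\eps^{5/4}n_*|\xi_1|^{1/2}\le\eps^{1/4}\le\eta,\qquad \eps^{5/4}n_*|\xi_1|\le\eta,\qquad \eps^{5/4}|\xi_1|\le\eta\eps|\xi_1|^{1/2}.
\]
The first two inequalities, together with $\jb\xi\le\jb\xi^{1/2}(\jb{\xi_1}^{1/2}+\jb{\xi_2}^{1/2})$, give
\[
\eps|I_4|+|N_4|\le C_*\eta\sE,\qquad |X_4|\le C_*\eta|\dot\tau|\sG .
\]
For $Y_4$ we use the third inequality. When $\mathring v$ is the first argument, we move $|\xi_1|^{1/2}\le\ell^{1/2}\jb\xi^{1/2}$ onto the last argument. Each of the three terms then contains one factor $\mathring v$, one factor $\partial_zv$ and one factor $A^{1/2}v$, so
\[
\theta|Y_4|\le C_*\eta\,\sZ^{1/2}\sD^{1/2}\sG^{1/2}\le\delta\sZ+C_*\Theta\sG .
\]

Let $N$, $X$ and $Y$ denote the sums over $j=2,3,4$. Using \eqref{Z} and $\eps^{1/4}\le\delta$, we conclude that
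\begin{equation}\label{NXY}
\begin{gathered}
\eps|I|+|N|\le(C\delta+C_*\eta)(1+\sE),\qquad
|X|\le(C\delta+C_*\eta)|\dot\tau|\sG+C|\dot\tau|(1+\sE),\\
\theta|Y|\le C\delta(\sD+\sD_2)+C+C_*\Theta\sG .
\end{gathered}
\end{equation}

\subsubsection{End of the proof}
Define the modified energy
\[
\widetilde\sE=\tfrac12(1+\sE)-\theta N .
\]
By \eqref{IN},
\[
-I=\frac d{dt}(\theta N)-\dot\theta N-(1-\theta)I-\theta(X+Y),
\]
and both $\dot\theta$ and $1-\theta$ vanish for $t>\eps$. Adding \eqref{E1b} to $\kappa$ times \eqref{E2b} and using \eqref{NXY}, we get
\begin{multline}\label{total}
\frac d{dt}\widetilde\sE+|\dot\tau|\sG+\sD+\frac\kappa2\sD_2
\le\big(\tfrac18+C\kappa+C\delta\big)\sD+C\delta\sD_2+(C\delta+C_*\eta)|\dot\tau|\sG+C_*\Theta\sG\\
+\Big(C+C|\dot\tau|+(C\delta+C_*\eta)\eps^{-1}\mathbf 1_{\{t<\eps\}}\Big)(1+\sE).
\end{multline}

Fix $C\ge1$ and $C_*=C_*(\kappa,\delta,R)$ for which \eqref{NXY} and \eqref{total} hold. Since $\theta(0)=0$, \eqref{v0} gives $\widetilde\sE(0)\le C_0$, with $C_0\ge1$ depending only on $\Gamma,\tau_0,M_0$. We choose the parameters in the following order:
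\begin{enumerate}[label=\arabic*)]
\item $\kappa=1/(8C)$ and $R=8C_0e^{12C}$;
\item $\delta\le\tau_0/4$ such that $C\delta\le\kappa/8$;
\item $\eta\le\delta$ such that $C_*\eta\le1/8$ and $2C_*\eta^2R\le\delta/8$;
\item $T\le T_1$ such that $2C_*\eta^{-4}T\le\delta/8$, and $\eps_0\le\eta^4$ small enough for section \ref{sec:layers}.
\end{enumerate}
Finally, let $\tau$ solve
\begin{equation}\label{tau}
\dot\tau=-2C_*\Theta=-2C_*\big(\eta^{-4}+\eta^2\sD\big),\qquad\tau(0)=\delta .
\end{equation}
The right-hand side is continuous in $t$ and smooth in $\tau$, because $v$ has finitely many horizontal frequencies.

Let $[0,T^*]\subset[0,T]$ be the largest interval on which $\sE\le R$ and $\tau\ge\delta/2$. On this interval $|N|\le\frac14(1+\sE)$, so $1+\sE\le4\widetilde\sE$, and \eqref{total} reduces to
\[
\frac d{dt}\widetilde\sE+\frac12\sD\le4C\big(1+|\dot\tau|+\eps^{-1}\mathbf 1_{\{t<\eps\}}\big)\widetilde\sE .
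\]
The factor in parentheses has integral at most $3$. By Gr\"onwall's inequality,
\[
\widetilde\sE(t)+\frac12\int_0^t\sD\,ds\le C_0e^{12C}=\frac R8,\qquad 0\le t\le T^* .
\]
Thus $\sE\le R/2$, and \eqref{tau} gives $\tau\ge3\delta/4$. By continuity, $T^*=T$. With $\tau_1=\delta/2$ we have proved that
\begin{equation}\label{v-final}
\sup_{[0,T]}\|A^3e^{\tau_1A}v\|^2+\eps\int_0^T\|A^3e^{\tau_1A}\nabla v\|^2dt\le C,
\end{equation}
uniformly in $\Lambda$ and $\eps$.

For fixed $\eps$, the Aubin--Lions lemma allows us to let $\Lambda\to\infty$ along a subsequence, as in the construction of Leray--Hopf solutions. The limit solves \eqref{pert} weakly with datum $v_0$ and satisfies \eqref{v-final}. Hence $u^\eps=u^a+\eps^{1/4}v$ is a weak solution of \eqref{NSC} in $L^\infty(0,T;H)\cap L^2(0,T;H^1_0)$. By \eqref{agmon} and \eqref{v-final},
\[
\int_0^T\|\eps^{1/4}v\|_\infty^4dt\le C\eps\int_0^T\|A^3v\|^2\|A^3\partial_zv\|^2dt\le C .
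\]
Together with \eqref{app-est}, this gives the bounds in (i). In particular, $u^\eps\in L^\infty(0,T;L^2)\cap L^4(0,T;L^\infty)\subset L^8(0,T;L^4)$, so the Ladyzhenskaya--Prodi--Serrin theorem gives uniqueness and smoothness. Since $u^\eps-U^\eps=b+\eps^{1/4}v$, the first statement in \eqref{rate} follows from \eqref{app-est} and \eqref{v-final}. The second then follows from Proposition \ref{prop:limit}. \qed

\subsection{Proof of Corollary \ref{cor:main}}
If $u_0$ has zero mean, the vertical average of $e^{-tL/\eps}V$ is $\overline V$, because $\omega_K=0$ when $k=0$ and $\xi\ne0$. The first claim in (i) follows from \eqref{rate} and Lemma \ref{lem:baro}. If $u_0$ is also independent of $z$, then $\overline V$ solves \eqref{inter}, so $U^\eps=\overline V$. This proves the second claim.

For (ii), note that $\langle f\cdot\nabla f,f\rangle=0$ for $f=e^{-sL}V(t)$ and every $s$. Averaging in $s$ gives $\langle Q_{\rm res}(V,V),V\rangle=0$. Hence
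\[
\|V(t)\|^2+2\int_0^t\langle\cE V,V\rangle ds=\|u_0\|^2,\qquad
\|u^\eps(t)\|^2+2\eps\int_0^t\|\nabla u^\eps\|^2ds=\|u_0^\eps\|^2 .
\]
Since $e^{-tL/\eps}$ is unitary, \eqref{rate} gives $\|u^\eps(t)\|\to\|V(t)\|$, and (ii) follows. \qed

\appendix

\section{Estimates of nonlinear terms}

The first lemma shows that, at the cost of horizontal derivatives, the vertical velocity can absorb the small divisor $\omega_K$.

\begin{lemma}\label{lem:w}
Let $f\in H_\xi$. Then $|k||\hat f_3(K)|\le|\xi||\hat f(K)|$, and
\[
\sum_{k\ne0}|\omega_K|^{-1/4}|\hat f_3(K)|\le C|\xi|^{1/2}\|f\|,\qquad
\sum_{k\ne0}|\omega_K|^{-1}|\hat f_3(K)|\le C|\xi|\|f\| .
\]
The same bounds hold with $\hat f_3^\pm$ in place of $\hat f_3$.
\end{lemma}

\begin{proof}
A vector $a$ with $K\cdot a=0$ satisfies $|a_3|\le|\xi||a|/|K|$. The claims follow from the Cauchy--Schwarz inequality, because
\[
\sum_{k\ne0}\frac{|\xi|^2}{|K|^{3/2}|k|^{1/2}}\le2\int_0^\infty\frac{|\xi|^2\,ds}{(|\xi|^2+s^2)^{3/4}s^{1/2}}=C|\xi|,
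\qquad \sum_{k\ne0}\frac{|\xi|^2}{k^2}\le C|\xi|^2 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:slow}
Let $f\in H_{\xi_1}\cap H^1$ and $g\in H_{\xi_2}\cap H^1$. Let $B$ be any one of $f_h\cdot\nabla_hg$, $S(f,g)$ and $Q(f,g)$. Then
\begin{gather}
\|B\|\le C\,\Xi\,\min\Big\{\|f\|\,[g],\ \big([f]+|\xi_1|\|f\|\big)\|g\|\Big\},\label{slow-L2}\\
\|B\|_{H^1}\le C\,\Xi\,\|f\|_{H^1}\|g\|_{H^1}.\label{slow-H1}
\end{gather}
\end{lemma}

\begin{proof}
Since $\PP$ is a Fourier multiplier of norm one, it suffices to treat the first two choices of $B$. For $f_h\cdot\nabla_hg$ both bounds follow from \eqref{agmon}. Write $S=S'+S''$, where $S'$ contains the pairs with $|k_2|\le2|k_1|$. We use Young's inequality $\ell^1*\ell^2\subset\ell^2$ in the vertical wave number.

In $S'$ we have $|k_2\hat f_3(K_1)|\le2|\xi_1||\hat f(K_1)|$ and $|k|\le3|k_1|$. By \eqref{agmon},
\[
\|S'\|\le C|\xi_1|\min\{\|f\|[g],\,[f]\|g\|\},\qquad\|\partial_zS'\|\le C|\xi_1|\|\partial_zf\|[g].
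\]

In $S''$ we have $|k_2|\le4\Xi|\omega_{K_1}|^{-1/2}\le4\Xi|\omega_{K_1}|^{-1}$ and $|k|\le2|k_2|$. The second sum in Lemma \ref{lem:w} gives
\[
\|S''\|\le C\,\Xi\,|\xi_1|\|f\|\|g\|,\qquad\|\partial_zS''\|\le C\,\Xi\,|\xi_1|\|f\|\|\partial_zg\| .
\]
We also have $|k_2|\le2\,\Xi^{1/2}|\omega_{K_1}|^{-1/4}|k_2|^{1/2}$ in $S''$. The first sum in Lemma \ref{lem:w} and \eqref{agmon} then give
\[
\|S''\|\le C\,\Xi^{1/2}|\xi_1|^{1/2}\|f\|[g].
\]

This proves \eqref{slow-L2} and the bound on $\|\partial_zB\|$ in \eqref{slow-H1}. To bound $\jb\xi\|B\|$, use the first alternative in \eqref{slow-L2} if $|\xi_1|\ge|\xi_2|$, and the second one otherwise.
\end{proof}

For $f\in H_{\xi_1}$, $g\in H_{\xi_2}$, $h\in H_\xi$ and $0<n\le\infty$, define
\begin{align*}
\cT_n(f,g,h)&=\sum ik_2\,\hat f_3(K_1)\,\hat g(K_2)\cdot\hat h(K)^*,\\
\cT^\sharp_n(f,g,h)&=\sum\ \sum_{\sigma_1,\sigma_2,\sigma}\frac{k_2}\phi\,\hat f_3^{\sigma_1}(K_1)\,\hat g^{\sigma_2}(K_2)\cdot\hat h^\sigma(K)^* .
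\end{align*}
The unmarked sums run over the $k_1,k_2$ for which $(K_1,K_2)$ is fast and $|k_2|\le n$. The phase $\phi$ is that of Lemma \ref{lem:phase}, and $*$ denotes complex conjugation. Note that $\cT_\infty(f,g,h)=\langle F(f,g),h\rangle$.

\begin{lemma}\label{lem:fast}
Let $\mathfrak m=\min\{\|\partial_zg\|\|h\|,\ \|g\|\|\partial_zh\|,\ n\|g\|\|h\|\}$. Then
\begin{gather}
|\cT_n(f,g,h)|\le C|\xi_1|^{1/2}\|f\|\,\mathfrak m,\qquad|\cT^\sharp_n(f,g,h)|\le C|\xi_1|\|f\|\,\mathfrak m,\label{T-est}\\
|(\cT_\infty-\cT_n)(f,g,h)|\le Cn^{-1}|\xi_1|^{1/2}\|f\|\|\partial_zg\|\|\partial_zh\| .\label{T-tail}
\end{gather}
If $n<\infty$ and $f,g,h$ are absolutely continuous functions of time with values in $L^2$, then
\begin{equation}\label{NF}
\cT_n(f,g,h)=-\eps\frac d{dt}\cT_n^\sharp(f,g,h)+\eps\Big(\cT_n^\sharp(\mathring f,g,h)+\cT_n^\sharp(f,\mathring g,h)+\cT_n^\sharp(f,g,\mathring h)\Big).
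\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:phase}, $|\phi|^{-1}\le2|\omega_{K_1}|^{-1}$ and $|k_2|\le\min(2|k|,n)$ in both sums. Apply the Cauchy--Schwarz inequality in $k_2$, and then sum over $k_1$ by Lemma \ref{lem:w}. This proves \eqref{T-est}. The same argument proves \eqref{T-tail}, since $|k_2|\le2n^{-1}|k_2||k|$ for fast pairs with $|k_2|>n$. Finally, the definition of $\phi$ gives
\[
\cT_n^\sharp(Lf,g,h)+\cT_n^\sharp(f,Lg,h)+\cT_n^\sharp(f,g,Lh)=\cT_n(f,g,h),
\]
and \eqref{NF} follows from the product rule.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $0\le\tau\le\delta\le1$ with $\delta>0$. Let $M_\xi=(1+\delta|\xi|)^3e^{\tau\jb\xi}$ and $\ell=\min(\jb{\xi_1},\jb{\xi_2})$. Then
\begin{equation}\label{M-est}
M_\xi\le M_{\xi_1}M_{\xi_2},\qquad|M_\xi-M_{\xi_2}|\le4\delta|\xi_1|M_{\xi_1}M_{\xi_2},\qquad\max(\jb{\xi_1},\jb{\xi_2})\le\ell\jb\xi .
\end{equation}
For nonnegative sequences $a,b,c$ on $\Gamma^*$,
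\begin{align}
\sum_{\xi_1,\xi_2}M_{\xi_1}M_{\xi_2}M_\xi\,a_{\xi_1}b_{\xi_2}c_\xi&\le\|Ma\|_{\ell^1}\|Mb\|_{\ell^2}\|Mc\|_{\ell^2},\label{young}\\
\sum_{\xi_1,\xi_2}\ell^{3/2}M_\xi^2\,a_{\xi_1}b_{\xi_2}c_\xi&\le C_\delta\|Ma\|_{\ell^2}\|Mb\|_{\ell^2}\|Mc\|_{\ell^2}.\label{tame}
\end{align}
\end{lemma}

\begin{proof}
The first and third inequalities in \eqref{M-est} follow from the triangle inequality. The second follows from the first and the fact that $\log M_\xi$ is $4\delta$-Lipschitz in $\xi$. Estimate \eqref{young} is Young's inequality. For \eqref{tame} we may assume by symmetry that $|\xi_1|\le|\xi_2|$, and then $M_\xi\le8e^{\tau\jb{\xi_1}}M_{\xi_2}$. Since $\sum_{\xi\in\Gamma^*}\jb\xi^{-3}<\infty$, we have
\[
\sum_{\xi_1}\jb{\xi_1}^{3/2}e^{\tau\jb{\xi_1}}a_{\xi_1}\le C_\delta\|Ma\|_{\ell^2},
\]
and Young's inequality completes the proof.
\end{proof}

\end{document}
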